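# Exact shift and width of a spin-orbit-coupled clock line at any interaction strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the response of an optical lattice clock whose spin-orbit-coupled fermions tunnel along a tube and collide with an on-site interaction $U\neq0$ of either sign and any strength. For small flux $\phi$, the weak-pulse Ramsey signal is $\exp[-(D-i\kappa)\phi^2\tau]$ with an error $O(\phi)$ that is uniform in the dark time $\tau$. This holds at every positive temperature and every partial filling, and both coefficients have closed forms. The width $D$ does not depend on $U$, and the shift $\kappa$ is exactly proportional to $1/U$. These coefficients also give the long-time contrast and density shift at order $\phi^2$ for every pulse area. At arbitrary flux, a Fredholm determinant gives the weak-pulse signal at all times with an error $O(J^2/U^2)$, where $J$ is the tunneling rate.

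---

A clock laser imprints a phase $\phi$ per lattice site, which acts as spin-orbit coupling (SOC) when the atoms tunnel. Wall *et al.* [1] showed that this opens $s$-wave collisions in a polarized Fermi gas. They computed the resulting density shift to first order in the interaction and second order in $J\tau$. SOC was then observed in clocks [2]. Bromley *et al.* [3] measured its interplay with collisions, extended the first-order shift to longer times, and described their data with a collective mean-field spin model. They named the strongly interacting three-dimensional lattice, where that model fails, as a regime still to be explored. Later treatments of this regime use effective spin Hamiltonians for finite systems or pinned atoms [4,5]. Dephasing by mobile holes has been observed with hard-core bosons [6].

The closest exact results concern other observables. At $U=\infty$, Gamayun *et al.* [7] expressed the longitudinal spin correlator through a Fredholm determinant and extracted a tracer diffusion constant (see also Ref. [8]). At finite coupling, determinants are known for the one-body Green's function of an impurity in the continuum [9]. A complex diffusion constant for transverse spin is familiar from kinetic theory and from classical spin chains [10].

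Here we obtain the shift and width of the clock line for mobile atoms at finite $U$, in the thermodynamic limit and with error bounds. We make no expansion in $U$, $1/U$ or the density. We treat the Rabi line first, then Ramsey pulses of any area, and finally arbitrary flux. The proofs are in the Supplemental Material.

*Model.* We consider an untilted, lossless tube with one transverse mode, as in a three-dimensional lattice clock. On-site $p$-wave collisions are then absent, and during the dark time the Hamiltonian of Ref. [1] reduces to ($\hbar=1$, $J>0$)

$$
H=-J\sum_{j,\alpha}\big(a^\dagger_{\alpha j}a_{\alpha,j+1}+\mathrm{H.c.}\big)+U\sum_j n_{gj}n_{ej}. \tag{1}
$$

All atoms start in $g$, in the free-fermion state with quasimomentum occupation $f(q)$. We assume that $f$ is smooth and even, with filling $0<n=\int\frac{dq}{2\pi}f<1$. This includes the Fermi-Dirac distribution at any positive or infinite temperature. We write $\varepsilon(q)=-2J\cos q$, $v(q)=2J\sin q$, and $\langle\bullet\rangle_f=n^{-1}\int\frac{dq}{2\pi}f\,\bullet$.

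A fast pulse of area $\theta_1$ sends $a^\dagger_{gj}$ to $\cos\frac{\theta_1}{2}\,a^\dagger_{gj}+e^{i\phi j}\sin\frac{\theta_1}{2}\,a^\dagger_{ej}$. With $S^+_j=a^\dagger_{ej}a_{gj}$, the normalized contrast $\mathcal C$ and the frequency shift $\Delta\nu$ are defined by

$$
\mathcal R=\frac2n\,e^{-i\phi j}\langle S^-_j(\tau)\rangle=\sin\theta_1\;\mathcal C\,e^{-2\pi i\Delta\nu\,\tau}. \tag{2}
$$

For weak pulses $\mathcal R=\theta_1G+O(\theta_1^3)$, where

$$
G(\phi,\tau)=\sum_y e^{-i\phi y}\,\mathcal G(y,\tau),\qquad \mathcal G(y,\tau)=\frac1n\langle S^-_y(\tau)S^+_0\rangle, \tag{3}
$$

and the last average is taken in the state before the pulse.

*Rabi spectroscopy.* The weak-probe lineshape is the Fourier transform of $G$ in time. Our main result is that, for every $U\ne0$, $|\phi|\le\pi$ and $\tau\ge0$,

$$
\Big|G(\phi,\tau)-e^{-(D-i\kappa)\phi^2\tau}\Big|\le C\min\Big\{|\phi|,\ \phi^2\sqrt{1+J\tau}\Big\}, \tag{4}
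$$

with

$$
D=\frac{\langle(1-f)\,|v|\rangle_f}{2n},\qquad \kappa=\frac{\langle v^2\rangle_f}{nU}. \tag{5}
$$

The constant $C$ depends only on $f$ and on an upper bound for $J/|U|$. By Lévy's continuity theorem, the lineshape as a distribution of $\delta/\phi^2$, with $\delta$ the detuning, converges to a Lorentzian as $\phi\to0$. The line is centered at $\delta=-\kappa\phi^2$ and has half-width $D\phi^2$. Without interactions its width is of order $J|\phi|$, so the limits $U\to0$ and $\phi\to0$ do not commute.

For temperatures well above the bandwidth, $f=n$ and

$$
D=\frac{2J(1-n)}{\pi n},\qquad \kappa=\frac{2J^2}{nU}. \tag{6}
$$

As $n\to1$ the width vanishes and the shift takes its superexchange value.

The proof shows why $U$ drops out of $D$. The long-lived spin waves have a phase that advances per atom, whereas the laser phase advances per site. Fluctuations in the number of atoms crossing a bond therefore dephase the signal. This makes $D$ the tracer diffusion constant known from $U=\infty$ [7,8], even though atoms pass one another at finite $U$.

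For comparison, the linearized mean-field equations give the resonance condition $nU\langle[nU+\varepsilon(q+\phi)-\varepsilon(q)-\delta]^{-1}\rangle_f=1$. At small flux this is an undamped line at $\delta=(r-\kappa)\phi^2$, where $r=J\langle\cos q\rangle_f$ and $r\phi^2$ is the single-atom recoil shift. Mean-field theory thus misses two effects of order $U^0$: the line has a finite width, and its recoil shift is absent.

*Ramsey spectroscopy.* Let $M(\tau)=\frac12\sum_y y^2\mathcal G(y,\tau)$. For every pulse area and every fixed dark time,

$$
\begin{aligned}
\mathcal C&=1-\phi^2\,\mathrm{Re}\,M(\tau)+O(\phi^4),\\
2\pi\Delta\nu&=\phi^2\Big[r(1-\cos\theta_1)+\cos\theta_1\frac{\mathrm{Im}\,M(\tau)}{\tau}\Big]+O(\phi^4).
\end{aligned} \tag{7}
$$

At this order the shift is linear in the excitation fraction for all $U$. For $f=n$ and short times it is $2\pi\Delta\nu\simeq-\frac13nUJ^2\tau^2\phi^2\cos\theta_1$. This reproduces the small-flux $s$-wave term in Eq. (4) of Ref. [1], with the exchange energy $N\zeta$ of that paper replaced by $-nU$.

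Dividing Eq. (4) by $\phi^2$ and letting $\phi\to0$ gives $|M-(D-i\kappa)\tau|\le C\sqrt{1+J\tau}$. Hence, at long times and for every $\theta_1$,

$$
\begin{aligned}
\lim_{\phi\to0}\frac{1-\mathcal C}{\phi^2\tau}&=D+O(\tau^{-1/2}),\\
\lim_{\phi\to0}\frac{2\pi\Delta\nu}{\phi^2}&=r(1-\cos\theta_1)-\frac{\langle v^2\rangle_f}{nU}\cos\theta_1+O(\tau^{-1/2}).
\end{aligned} \tag{8}
$$

The density shift first grows as $nU\tau^2$ and then saturates. In a hot gas the saturated value is proportional to $1/(nU)$, so a linear extrapolation to zero density does not remove it.

*Arbitrary flux.* A small flux modulo $2\pi$ can be set by the probe angle or the lattice spacing [4,5], but the collinear $^{87}$Sr geometry has $\phi\approx7\pi/6$. To cover that case, regard functions of $q$ as one-particle operators. Let $P_y$ project on the sites $x<y$, and put $P=P_0$ and $P'=e^{i\varepsilon\tau}P_ye^{-i\varepsilon\tau}$. With $\gamma=2J/U$, define

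$$
Z=\frac{1+p\gamma\sin q+ip/2}{1+p\gamma\sin q-ip/2},\qquad A=Z-1,\qquad \bar A=Z^{-1}-1,
$$

$$
F_p(y,\tau)=\det(1+fY),\qquad Y=P'A(1-P)+(1-P')\bar AP. \tag{9}
$$

Then

$$
G(\phi,\tau)=1+\frac4n\sin^2\frac\phi2\sum_ye^{-i\phi y}\int\frac{dp}{2\pi p^2}F_p(y,\tau)+O(J^2/U^2). \tag{10}
$$

The contour is the real axis, passing above $p=0$ for $y\ge0$ and below it for $y<0$. The error is uniform in $\phi$, $\tau$ and $f$, so the formula remains accurate on and beyond the superexchange time $|U|/J^2$. At $\gamma=0$, $F_p$ is the counting determinant of Ref. [7].

*Summary.* We have found the small-flux shift and width of the SOC clock line in a Hubbard tube at every nonzero interaction, partial filling and positive temperature. The exponential law (4) is proved for weak pulses. For finite pulse area we have obtained the coefficient of $\phi^2$, and we have not shown that it exponentiates. The proof also does not cover several transverse modes, tilts or losses.

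---

# Supplemental Material

We set $J=1$, write $t$ for the dark time, and put $s=\sin q$, $T=1+t$ and $\ell=T+|y|$. Positive constants $c,C$ depend only on $f$ and on an upper bound for $|\gamma|$. The trace norm is $\|\cdot\|_1$, and $O_1$ denotes an estimate in that norm.

For a function $a(q)$ with Fourier coefficients $a_m$, the norm $\|a\|_*=\sum_m(1+|m|)|a_m|$ is submultiplicative. It bounds both $\|[a,P]\|_1$ and $\|[a,P']\|_1$. We write $H_0$ for the hopping Hamiltonian and $\Gamma(W)$ for the operator that applies $W$ to every atom.

*Exact states with one excitation.* We use the one-flip Bethe wave function of McGuire and Edwards [11]. On the infinite lattice it contains a free parameter $p$, which reflects the Yangian symmetry of the chain [12].

Let $\chi(y,x_1,\dots,x_{N-1})$ be antisymmetric in all $N$ arguments. Let $s_l$ act on $x_l$, and $s_0$ on $y$. Define a state with the $e$ atom at $y$ by

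$$
\Psi[\chi]=\prod_{l=1}^{N-1}\Big(1+p\gamma s_l-\frac{ip}2\sigma_l\Big)\chi,\qquad \sigma_l=\mathrm{sgn}(x_l-y). \tag{S1}
$$

We claim that $H\Psi[\chi]=\Psi[H_0\chi]$. For frozen signs, the product commutes with hopping. The coefficient of $\sigma_l$ is antisymmetric under $y\leftrightarrow x_l$, so the value assigned to $\mathrm{sgn}\,0$ is irrelevant.

If no $x_l$ equals $y$, a single hop cannot reverse a sign. One sign pattern then describes the configuration and all its neighbors, and the claim holds there. Otherwise antisymmetry allows only one coincidence, say $x_1=y$. Freeze the other signs and write $\Psi=(1+p\gamma s_1-ip\sigma_1/2)\,\Xi$, with $\Xi(y,x_1)$ antisymmetric. At $x_1=y$,

$$
\begin{aligned}
H\Psi[\chi]-\Psi[H_0\chi]&=Up\gamma\,s_1\Xi+\frac{ip}2\big[\Xi(y,y+1)-\Xi(y,y-1)-\Xi(y+1,y)+\Xi(y-1,y)\big]\\
&=(U\gamma-2)\,p\,s_1\Xi=0,
\end{aligned}
$$

where we used $\Xi(y,y+1)-\Xi(y,y-1)=2is_1\Xi$. This proves the claim.

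Now take $\chi=ip\sqrt N\prod_{l=0}^{N-1}(1+p\gamma s_l-ip/2)^{-1}\psi$, where $\psi$ is any state of $N$ atoms in $g$. With $W_y=1+P_yA$, Eq. (S1) becomes

$$
(B_p\psi)(y;x)=\sqrt N\,\big[(A\otimes W_y\otimes\cdots\otimes W_y)\psi\big](y,x),\qquad HB_p=B_pH_0. \tag{S2}
$$

The difference $W_{y+1}-W_y=|y\rangle\langle y|A$ has rank one. For fermions, $\Gamma(W+|u\rangle\langle u'|)-\Gamma(W)=a_g^\dagger(u)\Gamma(W)a_g(u')$. Therefore

$$
S^-_yB_p=\Gamma(W_{y+1})-\Gamma(W_y). \tag{S3}
$$

*A substitute for completeness.* Let $d\mu=dp/(2\pi p^2)$. For any real interval $I$ we show that

$$
\Pi_I=\int_Id\mu\,B_pB_p^\dagger\quad\text{satisfies}\quad[\Pi_I,H]=0,\qquad 0\le\Pi_I\le1. \tag{S4}
$$

At fixed $N$, $\|B_p\|$ is bounded by a multiple of $\min(|p|,1)$, so the integral converges. Commutation follows from Eq. (S2). For the upper bound it suffices to prove $\|\int d\mu\,B_p\psi_p\|^2\le\int d\mu\,\|\psi_p\|^2$ for every square-integrable family $\psi_p$.

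By Eq. (S2) and unitarity, the left side is unchanged when $B_p$ is replaced by $e^{iH_0t}B_pe^{-iH_0t}$. Under free evolution, $[x_l(t)-y(t)]/t$ tends to $2(s_l-s_0)$ in the strong resolvent sense. The limit has no zero eigenvalue, so the projector on $x_l<y$ tends strongly to the projector on $s_l<s_0$ [13]. Letting $t\to\infty$ and using the antisymmetry of $\psi_p$, we obtain

$$
\Big\|\int d\mu\,B_p\psi_p\Big\|^2=\int\frac{d^Nq}{(2\pi)^N}\sum_{k=0}^{N-1}\Big|\int d\mu\,e_k(p)\,\psi_p(\mathbf q)\Big|^2,\qquad e_k=A(q_k)\prod_{l:\,s_l<s_k}Z(q_l).
$$

Put $\Lambda=1/p$. Then $d\mu=d\Lambda/2\pi$ and $A=i/(\Lambda+\gamma s-i/2)$, so $\int d\mu\,|e_k|^2=1$. For $s_k>s_m$,

$$
e_ke_m^*=-A(q_k)A(q_m)\prod_{s_m<s_l<s_k}Z(q_l).
$$

This is analytic for $\mathrm{Im}\,\Lambda\le0$ and decays as $\Lambda^{-2}$, so its integral vanishes. The $e_k$ are thus orthonormal for almost every $\mathbf q$ (they form a Takenaka-Malmquist system). Bessel's inequality gives Eq. (S4).

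*Determinant representation.* First restrict the one-particle density matrix $f$ to the sites $|x|\le L$. This gives a state with density matrix $f_L$ and finitely many atoms on the infinite lattice. Split $\langle S^-_y(t)S^+_{y'}(t')\rangle$ by inserting $\Pi_I+(1-\Pi_I)$. By Eq. (S4), both parts are positive semidefinite kernels in $(y,t)$.

By Eqs. (S2) and (S3), the first part is

$$
\int_Id\mu\,\Big\langle\big[\Gamma(W_{y+1}(t))-\Gamma(W_y(t))\big]\big[\Gamma(W_{y'+1}(t'))-\Gamma(W_{y'}(t'))\big]^\dagger\Big\rangle,
$$

where $W_y(t)=e^{i\varepsilon t}W_ye^{-i\varepsilon t}$. Each of the four terms follows from the free-fermion identity $\langle\Gamma(V)\rangle=\det[1+f_L(V-1)]$. Since $A\bar A=-A-\bar A$, we have $W_y(t)W_0^\dagger-1=Y$, as defined in Eq. (9).

Put $\Delta=P'-P$. From $\|[\varepsilon,P]\|_1=2$ we get

$$
\|\Delta\|_1\le|y|+2t,\qquad \|Y\|_1\le C\ell\,(\|A\|_*+\|\bar A\|_*). \tag{S5}
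$$

Hence $f_LY\to fY$ in trace norm as $L\to\infty$. The determinants are bounded uniformly in $L$, both for real $p$ and on a complex disk around $p=0$. Their combination has a double zero at $p=0$, because $B_p=O(p)$. The limit therefore passes under the integral.

The full correlator also converges. It is summable in $y$ with all moments, because $\mathcal G=n^{-1}\langle[S_y^-(t),S_0^+]\rangle$ obeys the Lieb-Robinson bound [14]. With $\nabla^2$ the second difference in $y$, we conclude that

$$
\mathcal G(y,t)=-\frac1n\int_Id\mu\,\nabla^2F_p(y,t)+\mathcal G_{\rm rem}(y,t), \tag{S6}
$$

where both terms are positive definite functions on $\mathbb Z\times\mathbb R$.

*Expansion of the determinant.* For small complex $p$,

$$
Z^{\pm1}=1\pm ip-p^2/2\mp ip^2\gamma s+O(p^3)
$$

in the norm $\|\cdot\|_*$. Using Eq. (S5),

$$
Y=ip\Delta-\frac{p^2}2\big(\Delta^2+[P,\Delta]\big)-ip^2\gamma\big(\Delta s+[P,s]\big)+O_1(|p|^3\ell).
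$$

Since $\|Y\|\le C|p|$, we also have $\ln F_p=\mathrm{Tr}fY-\frac12\mathrm{Tr}(fY)^2+O(|p|^3\ell)$.

For smooth $a(q)$, the following relations hold uniformly in $y$ and $t$:

$$
\begin{aligned}
\mathrm{Tr}\,a\Delta&=\int\frac{dq}{2\pi}\,a\,(y-vt),\\
\mathrm{Tr}\,a[P,\Delta]&=\mathrm{Tr}\,[a,P]\Delta=O(1),\\
\mathrm{Tr}f\Delta f\Delta-\mathrm{Tr}f^2\Delta^2&=\tfrac12\mathrm{Tr}\,[f,\Delta]^2=O(1).
\end{aligned}
$$

The first follows from $\mathrm{Tr}\,a\,i[\varepsilon,P]=-\int\frac{dq}{2\pi}av$. The other two follow from the commutator bounds and $\|\Delta\|\le1$.

It remains to evaluate $\mathrm{Tr}\,w\Delta^2$, where $w=f(1-f)$. Up to $O(1)$ it equals $\mathrm{Tr}\,w[P'(1-P)+(1-P')P]$. Counting pairs of sites at separation $m$, this trace is $\sum_m|y-m|\rho_m$, where

$$
\rho_m=\langle0|we^{i\varepsilon t}|m\rangle\langle m|e^{-i\varepsilon t}|0\rangle,\qquad \sum_m\rho_me^{i\xi m}=\int\frac{dq}{2\pi}\,w\,e^{it[\varepsilon(q)-\varepsilon(q-\xi)]}.
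$$

The last exponential differs from $e^{i\xi vt}$ by at most $\min(2,t\xi^2)$. Inserting $|x|=\pi^{-1}\int d\xi\,(1-\cos\xi x)/\xi^2$ gives

$$
\mathrm{Tr}\,w\Delta^2=\int\frac{dq}{2\pi}\,w\,|y-vt|+O(\sqrt T).
$$

Collecting terms and using that $f$ is even,

$$
\ln F_p=ipny-p^2Q+O(|p|^3\ell),\qquad Q=\frac12\int\frac{dq}{2\pi}\,w\,|y-vt|-in^2\kappa t+O(\sqrt T). \tag{S7}
$$

Because $0<n<1$ and $f$ is continuous, $w$ is positive on an interval. The integral in $Q$ is therefore a norm on the plane $(y,t)$. With $\mathcal D=D-i\kappa$, it follows that

$$
\mathrm{Re}\,Q\ge c\ell-C,\qquad|Q|\le C\ell,\qquad|Q-n^2\mathcal Dt|\le C(|y|+\sqrt T). \tag{S8}
$$

Finally, raising $y$ by one changes $Y$ by $ip\,e^{i\varepsilon t}|y\rangle\langle y|e^{-i\varepsilon t}+O_1(p^2)$. Since $(1+fY)^{-1}=1+O(p)$ in operator norm,

$$
F_p(y+1,t)=F_p(y,t)\,e^{ipn+O(p^2)} \tag{S9}
$$

uniformly in $y$ and $t$.

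*Proof of Eq. (4).* Fix small constants $p_0$ and $\eta_0$. Let $p=p_1+ip_2$, with $|p_1|\le p_0$, $|p_2|\le\eta_0/\sqrt T$ and $p_2y\ge0$. By Eq. (S8), the terms after $ipny$ in Eq. (S7) have real part at most $C-cp_1^2\ell+Cp_2^2\ell$. Thus

$$
|F_p|\le C\exp\big(-\tfrac n2|p_2y|-cp_1^2\ell\big). \tag{S10}
$$

Take $I=[-p_0,p_0]$. Let $K_\pm(y,t)=\int_Id\mu\,F_p$, with the contour passing above ($+$) or below ($-$) the origin. The residue of $F_p=1+ipny+O(p^2)$ gives $K_+-K_-=ny$. Define $K=K_+$ for $y\ge0$ and $K=K_-$ for $y\le0$. The first term of Eq. (S6) is then

$$
-n^{-1}\nabla^2K_+=\delta_{y0}-n^{-1}\nabla^2K.
$$

Deform the contour of $K$ into a horizontal segment at $|p_2|=\eta_0/\sqrt T$ and two vertical segments at $p_1=\pm p_0$. Equation (S10) shows that $K$ is summable in $y$, with $\sum_y|K|\le C$ for $t\le1$. Fourier transformation of Eq. (S6) gives

$$
G(\phi,t)=1+\frac4n\sin^2\frac\phi2\sum_ye^{-i\phi y}K(y,t)+G_{\rm rem}(\phi,t). \tag{S11}
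$$

For each $\phi$, $G_{\rm rem}$ is positive definite in $t$. Since $G(\phi,0)=1$,

$$
|G_{\rm rem}(\phi,t)|\le G_{\rm rem}(\phi,0)\le\frac4n\sin^2\frac\phi2\sum_y|K(y,0)|. \tag{S12}
$$

Everything omitted from $\Pi_I$, including bound pairs, therefore contributes at most $C\phi^2$ at all times. This already proves Eq. (4) for $t\le1$.

For $t\ge1$, let $F^0_p=e^{ipny-p^2n^2\mathcal Dt}$. Define $K^0$ from $F^0_p$ in the same way as $K$, but with $I=\mathbb R$. On the horizontal segment, Eqs. (S7), (S8) and (S10) and the inequality $|e^z-e^{z'}|\le|z-z'|\max(|e^z|,|e^{z'}|)$ give

$$
|F_p-F_p^0|\le C|p|^2\big(\sqrt T+|y|+|p|T\big)\,e^{-c|y|/\sqrt T-cp_1^2T}.
$$

By Eq. (S9), the first difference of $F_p-F_p^0$ in $y$ is at most $C|p|\,|F_p-F^0_p|+C|p|^2|F_p|$. The vertical segments of $K$ and the tails $|p_1|>p_0$ of $K^0$ contribute at most $Ce^{-cT-c|y|/\sqrt T}$. Integrating over $p_1$, we find for $E=K-K^0$

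$$
|E(y)|\le Ce^{-c|y|/\sqrt T},\qquad|E(y+1)-E(y)|\le CT^{-1/2}e^{-c|y|/\sqrt T}.
$$

Summing directly, or by parts, yields

$$
\Big|\sum_ye^{-i\phi y}E(y)\Big|\le C\min\{\sqrt T,\ 1/|\phi|\}. \tag{S13}
$$

The function $K^0$ is continuous and decays exponentially for real $y$. As a distribution it satisfies

$$
\partial_y^2K^0=n\delta(y)-n\int\frac{dk}{2\pi}e^{iky-\mathcal Dk^2t},
$$

so its Fourier transform is $-n(1-e^{-\mathcal Dk^2t})/k^2$. For $|\phi|\le\pi$, Poisson summation gives

$$
\sum_ye^{-i\phi y}K^0(y,t)=-n\,\frac{1-e^{-\mathcal D\phi^2t}}{\phi^2}+O(1). \tag{S14}
$$

Insert Eqs. (S12)–(S14) into Eq. (S11) and use $4\sin^2(\phi/2)=\phi^2+O(\phi^4)$. This proves Eq. (4).

*Arbitrary pulse area.* Put $c_1=\cos(\theta_1/2)$ and $d_1=\sin(\theta_1/2)$. The Hamiltonian keeps its form in the rotated modes $a'_g=c_1a_g+d_1a_e$ and $a'_e=-d_1a_g+c_1a_e$. The pulse sends $a^\dagger_{gj}$ to

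$$
(c_1^2+d_1^2e^{i\phi j})\,a'^\dagger_{gj}+c_1d_1(e^{i\phi j}-1)\,a'^\dagger_{ej}.
$$

At fixed $t$, the Lieb-Robinson bound lets us expand observables at site $0$ term by term in $\phi j$. To second order, the state is a $g'$ gas with momenta shifted by $b=d_1^2\phi$, whose spins are then tipped with amplitudes

$$
\zeta_j=c_1d_1\big(i\phi j-\tfrac12\phi^2j^2\cos\theta_1\big).
$$

The quantity $z=\langle S'^-_0(t)\rangle/n$ is odd in $\zeta$. Hence $z=\sum_j\zeta_j\mathcal G_b(-j,t)+O(\phi^3)$, where $\mathcal G_b$ is the correlator for the occupation $f(q-b)$.

The second moment of $\mathcal G_b$ is $2M+O(b)$. For the first moment, let $\mathcal J^-_y$ be the current of $S^-$. The continuity equation and translation invariance give

$$
n\,\partial_t\sum_yy\,\mathcal G_b=\Big\langle\Big[\mathcal J^-_0(t),\sum_jS^+_j\Big]\Big\rangle=n\langle v(q+b)\rangle_f=2nr\sin b.
$$

The middle equality holds because $\sum_jS_j^+$ is conserved and the commutator is the $g$ current minus the $e$ current. Therefore

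$$
z=-\tfrac12\phi^2\sin\theta_1\big[2id_1^2rt+M\cos\theta_1\big]+O(\phi^3).
$$

Let $m=\langle n'_{g0}-n'_{e0}\rangle/n$. Rotating back to the original modes,

$$
\mathcal R=m\sin\theta_1+2\cos\theta_1\,\mathrm{Re}\,z+2i\,\mathrm{Im}\,z,\qquad \cos\theta_1=m\cos\theta_1-2\sin\theta_1\,\mathrm{Re}\,z.
$$

The second relation states that $\langle n_{gj}-n_{ej}\rangle=n\cos\theta_1$, which is uniform and conserved. It gives $m=1-\phi^2\sin^2\theta_1\,\mathrm{Re}\,M$ to this order, and the case $\theta_1=\pi/2$ follows by continuity. Thus

$$
\mathcal R=\sin\theta_1\Big\{1-\phi^2\,\mathrm{Re}\,M-i\phi^2\big[rt(1-\cos\theta_1)+\cos\theta_1\,\mathrm{Im}\,M\big]\Big\}+O(\phi^3).
$$

Reflection symmetry makes $\mathcal R$ even in $\phi$, and Eq. (7) follows.

For the short-time limit, Wick's theorem gives

$$
\ddot M=n^{-1}\sum_y\langle\mathcal J_y^-(t)\mathcal J_0^+\rangle=\langle v^2\rangle_f\,(1-inUt)+O(t^2).
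$$

With $M(0)=0$ and $\dot M(0)=ir$, this yields $M=irt+\langle v^2\rangle_f(t^2/2-inUt^3/6)+O(t^4)$.

*Proof of Eq. (10).* We now take $I=\mathbb R$. Equations (S11) and (S12) continue to hold provided the range $|p|>p_0$ contributes a summable function of $y$.

To check this, apply $\det X^\dagger X\le e^{\mathrm{Tr}(X^\dagger X-1)}$ to $X=1+\sqrt fY\sqrt f$. With $V=1+Y$,

$$
\ln|F_p|^2\le\mathrm{Tr}f(V^\dagger V-1)-\mathrm{Tr}fY^\dagger(1-f)Y.
$$

The first trace is $O(1)$, because $W_y^\dagger W_y-1$ and $W_yW_y^\dagger-1$ are $O_1(1)$. For $y>0$ we have $Y=(P_y-P)A+O_1(T)$, so the second trace is $y\int\frac{dq}{2\pi}w|A|^2+O(T)$. Since $|A|\ge c$ for $|p|\ge p_0$, we get $|F_p|\le e^{CT-c|y|}$. Negative $y$ is treated in the same way, with $\bar A$ in place of $A$.

By Eq. (S12), it remains to bound $K(y,0)$. Let $y\ge0$ and $|\gamma|\le1/4$, and indent the contour along the unit semicircle. Write $Y=Y_++Y_-$, with $Y_+=P_yA(1-P)$ and $Y_-=(1-P_y)\bar AP$. On the contour $\beta_\pm=p/(1\pm ip/2)$ obeys $|\beta_\pm|\le2$, and

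$$
A=i\beta_-\sum_{m\ge0}(-\gamma\beta_-s)^m,\qquad\bar A=-i\beta_+\sum_{m\ge0}(-\gamma\beta_+s)^m.
$$

The operator $(1-P_y)s^mP$ vanishes for $m\le y$. For larger $m$ it is a contraction that connects at most $m$ sites to at most $m$ sites. Likewise $P_ys^m(1-P)$ connects at most $y+m$ sites to at most $y+m$ sites. Since $\|\sqrt f\,|x\rangle\|^2=n$, the operators $X_\pm=\sqrt fY_\pm\sqrt f$ satisfy

$$
\|X_+\|_1\le Cn(y+1),\qquad\|X_-\|_1\le Cn(y+1)|2\gamma|^{y+1},
$$

where $C$ is now an absolute constant.

The function $\det(1+X_+)$ is bounded and analytic for $\mathrm{Im}\,p>0$, so its integral vanishes. We subtract it from $F_p=\det(1+X_++X_-)$ and use the inequality [15]

$$
|\det(1+X)-\det(1+X')|\le\|X-X'\|_1\,e^{1+\|X\|_1+\|X'\|_1}.
$$

This gives $|K(y,0)|\le n|C\gamma|^{y+1}$. The same bound, with $|y|$ in place of $y$, holds for $y<0$ after exchanging the two half-planes.

At $y=0$ both $X_\pm$ are $O_1(n\gamma)$, so $F_p=1+\mathrm{Tr}X_++\mathrm{Tr}X_-+O(n^2\gamma^2)$. Each of the first three terms is bounded and analytic in one half-plane and has no term linear in $p$, so it integrates to zero. Hence $\sum_y|K(y,0)|\le Cn\gamma^2$ for small $|\gamma|$, and Eq. (S12) gives $|G_{\rm rem}|\le C\gamma^2$.

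For the remaining values of $\gamma$, positivity of both terms in Eq. (S6) gives $|G_{\rm rem}|\le1$, so the same bound holds with a larger absolute constant. This proves Eq. (10).
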